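\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}\def\TT{\mathbb{T}}\def\bA{\mathbb{A}}
\def\cm{\mathcal{M}}\def\cv{\mathcal{V}}\def\cl{\mathcal{L}}
\def\fr{\mathfrak{r}}\def\e{\mathbf{e}}
\def\gr{\mathrm{Gr}}\def\Sp{\mathrm{Sp}}\def\un{\mathrm{un}}\def\ine{\mathrm{in}}
\def\coker{\operatorname{coker}}\def\im{\operatorname{im}}\def\ord{\operatorname{ord}}
\def\br#1{\langle #1\rangle}

\begin{document}

\title[The SSS formula for all exponents]{The Saito--Siersma--Steenbrink formula\\ for all exponents}
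\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saito--Siersma--Steenbrink formula compares the weighted spectra of $f$ and $f+g^r$ when $r$ is large. We prove a formula for every $r\geq 1$, with no hypothesis on $g$ or on the singular locus of $f$, and with coefficients in any mixed Hodge module. It comes with a lift of Teissier's polar formula to weighted spectra. For one-dimensional singular loci, we also determine exactly when the known weighted formula survives at its threshold.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be a holomorphic germ on $(\CC^{n+1},p)$ whose singular locus is a curve, and let $g$ be a coordinate such that $f|_{g=0}$ has an isolated singularity. Apart from $t=0$, the discriminant of $(s,t)=(g,f)$ has branches $t=\gamma s^{\rho}+\cdots$. The exponents $\rho$ are the \emph{polar ratios}, and we write $\fr$ for the largest. For $r\geq\fr$, the ``SSS formula'' expresses the difference between the spectra of $f+g^r$ and $f$ through the transversal vanishing cohomology of $f$ (excluding $\gamma=-1$ when $r=\fr$). It is due to M.~Saito \cite{Sa91}, following a conjecture of Steenbrink \cite{St} and a theorem of Siersma \cite{Si}.

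Kerr and Laza \cite[Thm.~2.1]{KL} give the formula for \emph{weighted} spectra in the range $r>\fr$. Spectral pairs in series had also been treated by N\'emethi and Steenbrink \cite{NS}, using Hodge modules with abelian local monodromy. Guibert, Loeser and Merle \cite{GLM} proved a motivic version, which allows any singular locus but again requires $r$ to be large. The range $r\geq\fr$ is still the one used in recent applications \cite{JKSY}.

In this paper we remove the restriction on $r$. To any pair $(f,g)$ and any rational slope $\rho>0$ we attach two limit mixed Hodge structures (in general, complexes) $V^-_\rho$ and $V^+_\rho$. In the setting above, they are built from the critical points of $f|_{g=s}$ whose critical values are $O(|s|^\rho)$, resp.~$o(|s|^\rho)$. From them we form explicit expressions $\Phi^\pm_\rho$ and $E_\rho$. Theorem \ref{main} says that for every $r\geq1$ and all but finitely many $c$, the weighted spectra satisfy
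\[
\Sp(f+cg^r)-\Sp(f)=\Phi^-_r-\sum_{\rho\geq r}\bigl(\Phi^-_\rho-\Phi^+_\rho+E_\rho\bigr).
\]
The sum is finite. Taken over all $\rho$, it equals $\Sp(f)+\Sp(f|_{g=0})$, which lifts Teissier's formula for the sum of the two Milnor numbers \cite{Te}. Like the SSS formula, these identities concern the alternating sum over cohomological degrees.

In the setting of \cite{KL}, the $E_\rho$ vanish and only the polar ratios contribute. The weights are then governed by a slope-dependent combination of the horizontal and vertical monodromy logarithms, together with a ``defect'' (Theorem \ref{icis}). This yields a necessary and sufficient condition for the weighted formula of \cite{KL} to hold at $r=\fr$ (Theorem \ref{threshold}). For the series $J_{\kappa,\infty}$ it holds exactly when $\kappa$ is odd. The examples in \S\ref{S5} also show that neither the defect nor $E_\rho$ can be omitted.

Cutting the Milnor fiber according to slopes goes back to L\^e \cite{Le}. It was studied Hodge-theoretically by Steenbrink and Zucker \cite{SZ}, and the topology of general pencils is treated in \cite{Ca}. We isolate each piece by a weighted form of Verdier specialization \cite{Ve}, a tool also used in Saito's Thom--Sebastiani theorem \cite{Sa26}. The main new step is the evaluation of each piece, with its weights and with no assumption on its monodromy (Proposition \ref{wall}). It uses the behavior of Hodge bundles under rank-one twists, as in Dettweiler--Sabbah \cite{DS}.

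We use the theory of mixed Hodge modules \cite{Sa90}, passing to complex coefficients in order to take eigenspaces and finite-order twists. The functors $\psi$ and $\phi=\mathrm{Cone}(\imath^*\to\psi)$ are unshifted. Brackets denote classes in Grothendieck groups, and $\LL=[\QQ(-1)]$. Put $\e(\alpha)=e^{2\pi\mathbf{i}\alpha}$, and let $L_\alpha$ be the rank-one variation of type $(0,0)$ on $\CC^*$ with monodromy $\e(\alpha)$. If $\imath,\jmath$ are the inclusions of $\{h=0\}$ and its complement, the description of $\imath^*\jmath_*$ as a cone of the monodromy logarithm gives
\begin{equation}\label{link}
[\imath^*\jmath_*(\jmath^*M\otimes h^*L_{-\alpha})]=(1-\LL)[\psi_{h,\e(\alpha)}M].
\end{equation}
On classes of mixed Hodge structures (MHS), the factor $1-\LL$ can be cancelled. It will be convenient to write weighted spectra as polynomials.

\begin{defn}
Let $H$ be a MHS with commuting monodromies $T$ (horizontal) and $\tau$ (vertical), whose semisimple parts are automorphisms of finite order. For $\chi=(\alpha,\beta)\in\QQ^2$, let $H_\chi$ be the part with eigenvalues $\e(\alpha),\e(\beta)$, and let $H^{\un}$ be the part where $\tau$ is unipotent. For $\rho\in\QQ_{>0}$ set
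\[
P_\rho(H)=\sum_{\alpha,\beta\in[0,1)}\sum_{j,w}\dim\bigl(\gr_F^j\gr^W_wH_{(\alpha,\beta)}\bigr)X^{j+\alpha+\beta/\rho}\,Y^{w+\lceil\alpha\rceil},
\]
and extend this to complexes by alternating sums. We write $P$ when $\tau$ is unipotent or absent. Put
\[
\br\rho=\frac{1-X}{1-X^{1/\rho}},\qquad H\circledast\rho=Y\br\rho P_\rho(H)+(1-Y)P(H^{\un}).
\]
The \emph{weighted spectrum} of $f$ at $p$ with coefficients in $M$ is $\Sp(f)=-P((\phi_fM)_p)$.
\end{defn}

For $M=\QQ[n+1]$, this is $\sum_k(-1)^{n-k}\tilde\sigma^k_{f,p}$ in the notation of \cite{KL}, where $[(\alpha,w)]$ is written $X^\alpha Y^w$ for $\alpha\in\ZZ$ and $X^\alpha Y^{w+1}$ otherwise. Their product $*$ becomes multiplication, and their theorem reads
\begin{equation}\label{sss}
\Sp(f+g^r)-\Sp(f)=(\psi_g\phi_fM)_p\circledast r\qquad(r>\fr).
\end{equation}

\section{Homogeneous Hodge modules}\label{S1}

Let $\bA=\CC^*\times\CC\supset\TT=(\CC^*)^2$, with coordinates $(s,t)$, and put $L_\chi=t^*L_\alpha\otimes s^*L_\beta$. Fix $\rho=b/a$ in lowest terms, and set $\zeta=t^a/s^b$. We call $S\in D^b\mathrm{MHM}(\bA)$ \emph{$\rho$-homogeneous} if it is locally constant along the orbits of $\lambda\cdot(s,t)=(\lambda^as,\lambda^bt)$. The weight-graded pieces of its perverse cohomology are then $\rho$-homogeneous too. Let $\ell$ be the loop $|\lambda|=1$ in an orbit.

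For such $S$, define complexes on the punctured $s$-line by
\[
G^+=S|_{t=0},\quad \Psi^+=\psi_tS,\qquad G^-=Rs_*S,\quad\Psi^-=\psi_{1/t}S,
\]
and $V^\pm=\mathrm{Cone}(G^\pm\to\Psi^\pm)$. They are locally constant, and we use the same letters for their limits at $s=0$. For both signs, $T$ and $\tau$ denote the counterclockwise monodromies in $t$ and $s$, with unipotent logarithms $N_T$ and $N_\tau$. A pure variation on a torus has finite monodromy and flat Hodge filtration, so the classes of these objects can also be computed at $s=1$. If $S$ is perverse, then $V^+$ and $V^-$ are concentrated in degree $-2$: they are the vanishing cycles of $S|_{s=1}$ at $0$, resp.~at all points of $\CC$ together. Thus $V^\pm$ are exact functors.

Finally, let $R(S)$ be the cohomology of $S|_{t=1}$, with compact supports at $s=0$ and no support condition at $s=\infty$. It carries the monodromy $T$ in $t$. The aim of this section is to compute $R$ from $V^\pm$.

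Suppose that $S$ is pure of weight $w$. Its \emph{inert part} $S^{\ine}$ is the sum of its simple summands which are locally constant (possibly zero) on $\TT$. This is a direct summand as a Hodge module, by the decomposition by strict support and the theorem of the fixed part on a finite cover of $\TT$. Put
\[
I^-=\ker(\tau-1\,|\,V^-),\quad I^+=\coker(\tau-1\,|\,V^+),\quad D=V^+(S^{\ine})^{\un}.
\]
For a subquotient $H$ of $V^\pm$, let $\bar P_\rho(H)=Y^{w-1}\cdot P_\rho(H)|_{Y=1}$.

\begin{defn}\label{Phi}
For $S$ pure, set
\begin{align*}
\Phi^-(S)&=Y\br\rho\bar P_\rho(V^-)+P(I^-)-Y\bar P(I^-),\\
\Phi^+(S)&=Y\br\rho\bar P_\rho(V^+)-XY^2P(I^+)+XY\bar P(I^+)\\
&\qquad+(1-Y)(1-XY)P(D).
\end{align*}
In general, set $\Phi^\pm(S)=\sum_{k,w}(-1)^k\Phi^\pm(\gr^W_w\,{}^p\mathcal{H}^kS)$. We call $D$ the \emph{defect}.
\end{defn}

\begin{lem}\label{inert}
If $S$ is locally constant on $\TT$, then $R(S)=0$, $[V^-]=[V^+]$, and $\Phi^-(S)=\Phi^+(S)=V^+\circledast\rho$.
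\end{lem}

\begin{proof}
The vanishing of $R$ is clear. For the rest we may take $S$ pure of weight $w$, and either supported on $t=0$ or the intermediate extension of $L_\chi\otimes H[2]$, with $H$ of weight $w-2$. In the first case $V^\pm$ both have weight $w-1$, with $T=1$. In the second, both vanish if $\alpha\in\ZZ$, and both equal $H$ otherwise. In each case $P_\rho=\bar P_\rho$ and $\tau$ has finite order, so $[I^\pm]=[D]=[V^+]^{\un}$. Now substitute in Definition \ref{Phi}.
\end{proof}

\begin{prop}\label{wall}
For every $\rho$-homogeneous $S$,
\begin{gather}
-P(R(S))=\Phi^-(S)-\Phi^+(S),\label{w1}\\
[R(S)]=[R\Gamma_c(S|_{t=1})]+(1-\LL)[\Psi^+]^{\un}.\label{w2}
\end{gather}
\end{prop}

\begin{proof}
By additivity and Lemma \ref{inert}, we may take $S$ pure of weight $w$, with no summand on $t=0$. The monodromy along $\ell$ has finite order, and we may assume it is a scalar. For $\chi\in\QQ^2$, define a pure module $A_\chi$ of weight $w-1$ on $\CC^*$ by
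\[
S|_\TT\otimes L_{-\chi}=\zeta^*A_\chi[1]
\]
if the left side has trivial monodromy along $\ell$, and put $A_\chi=0$ otherwise. Then:
\begin{itemize}
\item $\Psi^+_\chi$ and $\Psi^-_\chi$ are the unipotent limits of the generic variation of $A_\chi$ at $\zeta=0$ and $\zeta=\infty$.
\item With any support conditions at the two ends, the $\e(\alpha)$-part of the cohomology of $S|_{t=1}$ is the cohomology of $A_{(\alpha,0)}[1]$. The $\e(\beta)$-part for $S|_{s=1,\,t\neq0}$ is that of $A_{(0,\beta)}[1]$.
\end{itemize}
To see this, twist so that the character in question is $0$. If the scalar is not $1$, everything vanishes, since $\ell$ acts as $\tau^aT^b$. If it is $1$, the two slices are cyclic covers of the $\zeta$-line, with deck groups generated by $T$ and $\tau$. On the limits, $T$ and $\tau$ are the $a$-th and $(-b)$-th powers of the monodromy in $\zeta$. Both claims follow, and so does \eqref{w2}, as $s=\infty$ corresponds to $\zeta=0$.

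\smallskip
\emph{Step 1: \eqref{w1} at $Y=1$.} Let $e(\chi)$, $m^\pm(\chi)$, $R_\alpha$ and $d_\beta$ be the Hodge polynomials $\sum(-1)^k\dim(\gr_F^jH^k)X^j$ of $R\Gamma(\CC^*,A_\chi)$, $\Psi^\pm_\chi$, $R(S)_{\e(\alpha)}$ and $([G^+]-[G^-])_{\e(\beta)}$. Removing the cohomology of a punctured disk at one end gives
\begin{equation}\label{ends}
\begin{split}
-R_\alpha&=e(\alpha,0)+(1-X)m^-(\alpha,0),\\
d_\beta&=e(0,\beta)+(1-X)m^+(0,\beta).
\end{split}
\end{equation}

Put $\chi_\theta=\chi+\theta(a,-b)$, so that $A_{\chi_\theta}=A_\chi\otimes L_{-\theta}$. Let $\cv$ be the generic variation of $A_\chi$. The Hodge filtration on the cohomology of $\cv\otimes L_{-\theta}$ is computed by the logarithmic de Rham complex of the Deligne extension with residues in $[0,1)$ \cite[3.11]{Sa90}. By Riemann--Roch,
\[
e(\chi_\theta)=-(1-X)\sum_j\delta^j(\theta)X^j+(\text{terms independent of }\theta),
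\]
where $\delta^j(\theta)$ is the degree of $\gr_F^j$ of this extension. The extension is given by the lattices $\cv^{\geq-\theta}$ at $0$ and $\cv^{\geq\theta}$ at $\infty$. As $\theta$ increases, the first grows and the second shrinks, by eigenspaces of the limit MHS. Hence, for $\theta\geq0$,
\begin{equation}\label{twist}
e(\chi_\theta)-e(\chi)=(1-X)\Bigl(\sum_{0\leq\eta<\theta}m^-(\chi_\eta)-\sum_{0<\eta\leq\theta}m^+(\chi_\eta)\Bigr).
\end{equation}

For rational $\kappa\geq0$, apply \eqref{twist} to the segment from $(0,\rho\kappa)$ to $(\kappa,0)$. The two missing endpoint terms are supplied by \eqref{ends}, and we get
\[
-R_\kappa-d_{\rho\kappa}=(1-X)\sum_{\alpha,\beta\geq0,\ \alpha+\beta/\rho=\kappa}(m^--m^+)(\alpha,\beta).
\]
Multiply by $X^\kappa$ and sum over $\kappa$. By periodicity in $\alpha$ and $\beta$, the result is the identity
\[
-\frac{P(R(S))}{1-X}-\frac{P_\rho(G^+)-P_\rho(G^-)}{1-X^{1/\rho}}=\frac{P_\rho(\Psi^-)-P_\rho(\Psi^+)}{1-X^{1/\rho}}
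\]
at $Y=1$. Thus $-P(R(S))=\br\rho(P_\rho(V^-)-P_\rho(V^+))$ at $Y=1$.

\smallskip
\emph{Step 2: the weights.} By Lemma \ref{inert} we may assume $S^{\ine}=0$. We claim that
\begin{equation}\label{pure}
-P(R(S))-P(I^-)-XY^2P(I^+)
\end{equation}
involves only the power $Y^w$. Given this, it is $Y^w$ times its value at $Y=1$, and Step 1 yields \eqref{w1}.

Fix $\chi=(\alpha,0)$ with $\alpha\in[0,1)$. Since $A_\chi$ has no constant summand, its intersection cohomology $\mathrm{IH}$ on $\PP^1$ lies in degree $0$, and is pure of weight $w-1$. Comparing the intermediate extension with $\jmath_!$ at $\infty$ and $\jmath_*$ at $0$, we find
\begin{equation}\label{IH}
-[R(S)_{\e(\alpha)}]=[\mathrm{IH}]+[\ker(N_T|\Psi^-_\chi)]+\LL[\coker(N_T|\Psi^+_\chi)].
\end{equation}
Moreover $aN_\tau+bN_T=0$, so $I^-_\chi$ and $I^+_\chi$ are the kernel of $N_T$ on $V^-_\chi$ and its cokernel on $V^+_\chi$. If $\alpha\neq0$, then $V^\pm_\chi=\Psi^\pm_\chi$. Only $\mathrm{IH}$ remains in \eqref{pure}, with exponent $(w-1)+\lceil\alpha\rceil=w$.

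Now let $\alpha=0$, and put $K=S|_{s=1}[-1]$. On $V^-$ we have $T-1=\mathrm{can}\circ\mathrm{var}$, where $\mathrm{var}\colon V^-\to\Psi^-$ has kernel $H^0_c(\CC,K)$, and $\mathrm{can}\colon\Psi^-\to V^-$ has kernel $H^{-1}(\CC,K)$. The latter vanishes because $K$ has no constant summand. So $I^-_\chi=H^0_c(\CC,K)^\tau$. This is $H^0_c$ of the intermediate extension of $A_\chi$ to $\CC$, whose class is the sum of the first two terms on the right of \eqref{IH}.

At the other end, $K$ is an intermediate extension, so $V^+_\chi=\Psi^+_\chi/\ker N_T$. Hence $\coker(N_T|\Psi^+_\chi)$ surjects onto $I^+_\chi$, with kernel $(\ker N_T+\im N_T)/\im N_T$. The weight filtration on $\Psi^+_\chi$ is the monodromy filtration centered at $w-2$, so this kernel is pure of weight $w-2$. After multiplication by $\LL$ it has weight $w$, which proves the claim.
\end{proof}

\section{Specialization along a slope}\label{S2}

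Let $(U,p)$ be a germ of complex manifold, $f,g$ any holomorphic functions vanishing at $p$, and $M\in D^b\mathrm{MHM}(U)$. Singular total spaces are included by taking $M$ supported on them. All modules below live on products of $U$ with algebraic varieties and extend to compactifications of the second factor, so their restrictions over $p$ are algebraic.

For $\rho=b/a$, let $\tilde M$ be the direct image of $M\boxtimes\QQ$ under the closed embedding
\[
\{g\neq0\}\times\CC^*\to U\times\bA\times\CC^*,\qquad(z,v)\mapsto\bigl(z,\,g(z)/v^a,\,f(z)/v^b,\,v\bigr).
\]
We define
\[
S_\rho=(\psi_v\tilde M)|_{\{p\}\times\bA},
\]
and write $V^\pm_\rho,\Psi^\pm_\rho,G^\pm_\rho,\Phi^\pm_\rho$ for its invariants from \S\ref{S1}.

Consider also toric modifications $B$ of the $(s,t)$-plane, whose rays we label by their slopes $\ord t/\ord s$. A ray $\rho\in(0,\infty)$ gives an orbit $O_\rho\cong\CC^*$ with coordinate $\zeta$. An open interval $J$ between consecutive rays gives a fixed point. Let $B_\rho$ be the weighted blow-up with the single new ray $\rho$. Its exceptional curve is $\PP^1=O_\rho\cup\{0,\infty\}$, where $0$ corresponds to $(\rho,\infty)$ and $\infty$ to $(0,\rho)$. Off $\{f=g=0\}$, we lift $M$ to $U\times B$ by the graph of $(g,f)$.

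Let $C_\chi$ be the full direct image to $U\times B$ of $M|_{fg\neq0}\otimes(g,f)^*L_{-\chi}$. Let $Z_\chi(J)$ be the class of its stalk over $p$ at the fixed point of $J$, and put $Z_\chi(\rho)=[R\Gamma_c(\{p\}\times O_\rho,C_\chi)]$. By proper base change, $Z_\chi$ is additive under subdivision of intervals.

\begin{lem}\label{compare}
\textup{(i)} $S_\rho$ is $\rho$-homogeneous, and its monodromy in $v$ is the monodromy along $\ell$.

\textup{(ii)} On $U\times B_\rho$, the restriction of $\psi_gM$ to $\{p\}\times(\PP^1\setminus\infty)$ is the direct image of $S_\rho|_{s=1}$ under $\zeta$. The restriction of $\psi_fM$ to $\{p\}\times O_\rho$ is that of $S_\rho|_{t=1}$. The monodromies of $g$ and $f$ correspond to $\tau$ and $T$.

\textup{(iii)} On $\TT$ we have $\zeta^*[C_\chi|_{\{p\}\times O_\rho}]=(1-\LL)[(S_\rho)_{\e(a\beta+b\alpha)}\otimes L_{-\chi}]$.
\end{lem}

\begin{proof}
The action $(s,t,v)\mapsto(\lambda^as,\lambda^bt,\lambda^{-1}v)$ preserves $\tilde M$, which gives (i). It is transverse to $s=1$ and to $t=1$, so restriction to these slices commutes with $\psi_v$. Under $(s,t,v)\mapsto(v^as,v^bt)$, the two slices are the normalized base changes of the corresponding open sets of $B_\rho$ by $g=v^a$ and by $f=v^b$. Nearby cycles are unchanged by such a base change and commute with finite direct images. Turning $s$ or $t$ with $v$ fixed turns $g$ or $f$, and (ii) follows. The same formula defines a smooth map $\TT\times\CC\to\TT\cup O_\rho$, and (iii) follows from smooth base change and \eqref{link} for the function $v$.
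\end{proof}

\begin{lem}\label{finite}
There is a finite set $\Lambda\subset\QQ_{>0}$ with the following property. Let $J=(\rho_1,\rho_2)$ be disjoint from $\Lambda$, with endpoints in $\QQ_{\geq0}\cup\{\infty\}$, and let $\rho\in J$ be rational. Then $S_\rho$ is locally constant on $\TT$, and
\begin{equation}\label{Z}
Z_\chi(J)=(1-\LL)^2[\Psi^+_\rho]_\chi=-Z_\chi(\rho).
\end{equation}
Moreover, $[\Psi^+_\rho]$ equals $[(\psi_g\psi_fM)_p]$ if $\rho_2=\infty$, and $[(\psi_f\psi_gM)_p]$ if $\rho_1=0$.
\end{lem}

\begin{proof}
We show the following.
\begin{enumerate}
\item[(a)] $S_\rho$ is locally constant on $\TT$, and hence so is $C_\chi$ on $\{p\}\times O_\rho$.
\item[(b)] The restriction map from the stalk of $C_\chi$ at the fixed point of $J$ to $R\Gamma(\{p\}\times O_\rho,C_\chi)$ is an isomorphism.
\item[(c)] If $\rho_2=\infty$, so is the restriction map from this stalk to the cohomology of $C_\chi$ on the germ at $p$ of $\{f=0,\,g\neq0\}$.
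\end{enumerate}
These suffice. For a locally constant complex on $\CC^*$, the classes of $R\Gamma$ and $R\Gamma_c$ are $\pm(1-\LL)$ times the unipotent part of a stalk. So (a), (b) and Lemma \ref{compare}(iii) give \eqref{Z}. The target in (c) has class $(1-\LL)^2[(\psi_g\psi_fM)_p]_\chi$, by \eqref{link} applied twice. The case $\rho_1=0$ is symmetric.

Statements (a)--(c) concern only the underlying complex on $\{fg\neq0\}$, and are stable under cones. By induction on the support, we may replace this complex by one of finitely many of the form $R\mu_*R\jmath_*\cl$. Here $\mu\colon\tilde U\to U$ is proper, $\tilde U$ is smooth, and $\cl$ is a local system on the complement of a normal crossing divisor containing $\{fg=0\}$. We may arrange that $\mu^{-1}(p)$ is a union of components of this divisor. Let $\Lambda$ consist of the finite nonzero ratios $\ord f/\ord g$ along the components.

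In (b) we may replace $O_\rho$ by the circle $|\zeta|=1$. By proper base change, it is then enough to prove the statements with $p$ replaced by each $q\in\mu^{-1}(p)$. For (a), this uses that a complex on $\mu^{-1}(p)\times\TT$ which is locally constant on each $\{q\}\times\TT$ is, locally over $\TT$, a pullback from $\mu^{-1}(p)$ \cite[Prop.~2.7.8]{KS}.

Near $q$ the divisor is $z_1\cdots z_k=0$, and $g,f$ are units times monomials $z^m,z^\nu$. The two sides of (b) are direct limits of the cohomology of $\cl\otimes L_{-\chi}$ on the sets
\begin{equation}\label{sets}
\{|f|<\epsilon|g|^{\rho_1},\ |g|^{\rho_2}<\epsilon|f|\}\quad\text{and}\quad\{1-\epsilon<|f|/|g|^\rho<1+\epsilon\},
\end{equation}
taken in the $\epsilon$-polydisk minus the divisor. (The inequality with $\rho_2$ is omitted if $\rho_2=\infty$.) No ratio $\nu_i/m_i$ lies in $J$. If all of them lie on the same side of $J$, then the sets \eqref{sets} are empty for small $\epsilon$, and all the objects in (a)--(c) vanish.

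Otherwise $m$ and $\nu$ are linearly independent, and we can absorb the units into the coordinates. The torus acting on $z_1,\dots,z_k$ then fixes $q$ and rescales $g$ and $f$ independently, which proves (a). In the coordinates $-\log|z_i|$, each set in \eqref{sets} is the product of $(S^1)^k$, a polydisk and a nonempty convex set. This proves (b). For (c), write $z=(z',z'')$, where $z'$ are the variables dividing $g$. Some ratio is infinite, so $\{f=0,\,g\neq0\}$ is the product of a punctured $z'$-polydisk with a nonempty union of coordinate hyperplanes in $z''$. The direct image of $\cl\otimes L_{-\chi}$ is conic in $z''$. So its cohomology on this set, and on all of $\{g\neq0\}$, is its cohomology on $z''=0$.
\end{proof}

Call the components of $(0,\infty)\setminus\Lambda$ \emph{chambers}. Let $F_\rho$ be the stalk of $\psi_fM$ at $(p,\infty)\in U\times B_\rho$. It is the cohomology of the part $|g|^\rho\ll|f|$ of the Milnor fiber. Set
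\[
\Sp^{<\rho}(f)=-P(F_\rho)+P(M_p).
\]

\begin{prop}\label{jump}
\textup{(i)} The class $V_\rho:=[V^+_\rho]=[V^-_\rho]$, for $\rho\notin\Lambda$, is constant on each chamber. It equals $[(\phi_f\psi_gM)_p]$ on the first chamber and $V_\infty:=[(\psi_g\phi_fM)_p]$ on the last.

\textup{(ii)} $\Sp^{<\rho}(f)$ equals $-P((\phi_f(M|_{g=0}))_p)$ on the first chamber and $\Sp(f)$ on the last.

\textup{(iii)} If $\rho<\rho'$ and $(\rho,\rho')\cap\Lambda=\emptyset$, then for any $\rho''\in(\rho,\rho')$,
\[
\Sp^{<\rho'}(f)-\Sp^{<\rho}(f)=\Phi^-_\rho-\Phi^+_\rho+(1-XY^2)P\bigl(([V^+_\rho]-V_{\rho''})^{\un}\bigr).
\]
\end{prop}

\begin{proof}
Let $\imath_f,\imath_g$ be the inclusions of $\{f=0\}$ and $\{g=0\}$. The triangles $\imath_*\imath^!\to\mathrm{id}\to\jmath_*\jmath^*$, together with \eqref{link} and Lemma \ref{compare}(ii), give
\begin{equation}\label{FG}
\begin{split}
(1-\LL)\bigl([F_\rho]-[(\psi_f\imath_g^!M)_p]\bigr)_{\e(\alpha)}&=Z_{(\alpha,0)}((0,\rho)),\\
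(1-\LL)\bigl([G^+_\rho]-[(\psi_g\imath_f^!M)_p]\bigr)_{\e(\beta)}&=Z_{(0,\beta)}((\rho,\infty)).
\end{split}
\end{equation}
The same formulas hold for the interval $(0,\infty)$, with $(\psi_fM)_p$ and $(\psi_gM)_p$ in place of $F_\rho$ and $G^+_\rho$.

By \eqref{Z}, $[\Psi^+_\rho]$ is constant on chambers, and $Z_\chi$ vanishes on half-open intervals disjoint from $\Lambda$. Hence $[G^+_\rho]=[G^+_{\rho''}]$ whenever $(\rho,\rho'']\cap\Lambda=\emptyset$. For the same reason, $[G^+_\rho]=[(\psi_gM)_p]$ on the first chamber, and $[F_\rho]=[(\psi_fM)_p]$ on the last. On the last chamber, \eqref{FG} and Lemma \ref{finite} also give
\[
[G^+_\rho]=[(\psi_g\imath_f^!M)_p]+(1-\LL)[(\psi_g\psi_{f,1}M)_p]=[(\psi_g\imath_f^*M)_p].
\]
Symmetrically, $[F_\rho]=[(\psi_f\imath_g^*M)_p]$ on the first chamber. With Lemma \ref{inert}, this proves (i) and (ii).

For (iii), we evaluate $Z_{(\alpha,0)}$ on $[\rho,\rho')$ by Lemma \ref{compare}(ii) and \eqref{Z}, and then use \eqref{w2}:
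\begin{align*}
[F_{\rho'}]-[F_\rho]&=[R\Gamma_c(S_\rho|_{t=1})]+(1-\LL)[\Psi^+_{\rho''}]^{\un}\\
&=[R(S_\rho)]-(1-\LL)([\Psi^+_\rho]-[\Psi^+_{\rho''}])^{\un}.
\end{align*}
Since $[G^+_\rho]=[G^+_{\rho''}]$, we may replace $\Psi^+$ by $V^+$ in the last line. Now apply \eqref{w1}.
\end{proof}

\section{The formula for all exponents}\label{S3}

We keep the setting of \S\ref{S2}. Write $V_{\rho+}$ and $V_{\rho-}$ for the chamber classes immediately to the right and left of $\rho$, and put
\[
E_\rho=(1-XY^2)P\bigl(([V^+_\rho]-V_{\rho+})^{\un}\bigr).
\]
For $\rho\notin\Lambda$ we have $E_\rho=0$ and $\Phi^-_\rho=\Phi^+_\rho=V_\rho\circledast\rho$, so the sums below are finite. The spectrum of $f|_{g=0}$ is taken with coefficients in $M|_{g=0}[-1]$.

\begin{thm}\label{main}
Let $f,g$ be any holomorphic functions vanishing at $p$, and let $M\in D^b\mathrm{MHM}(U)$.

\textup{(i)} For every integer $r\geq1$ and all but finitely many $c\in\CC$,
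\begin{equation}\label{all}
\Sp(f+cg^r)-\Sp(f)=\Phi^-_r-\sum_{\rho\geq r}\bigl(\Phi^-_\rho-\Phi^+_\rho+E_\rho\bigr).
\end{equation}
If $r\notin\Lambda$, every $c\neq0$ is allowed. If $r$ lies in the last chamber, the right side is $(\psi_g\phi_fM)_p\circledast r$.

\textup{(ii)} We have the polar formula
\begin{equation}\label{polar}
\Sp(f)+\Sp(f|_{g=0})=\sum_{\rho}\bigl(\Phi^-_\rho-\Phi^+_\rho+E_\rho\bigr).
\end{equation}
\end{thm}

\begin{proof}
Summing the jumps in Proposition \ref{jump} gives (ii). It also shows that the sum in \eqref{all} equals $\Sp(f)-\Sp^{<r}(f)$. So, writing $h=f+cg^r$, we must prove
\begin{equation}\label{short}
\Sp(h)=\Sp^{<r}(f)+\Phi^-_r.
\end{equation}
The map $(s,t)\mapsto(s,t+cs^r)$ lifts to $B_r$, where it sends $\zeta$ to $\zeta+c$. On $\bA$ it carries $S_r$ to the specialization $S^h_r$ of the pair $(h,g)$. It preserves $s$ and is tangent to the identity along $t=\infty$, so $\Phi^-(S^h_r)=\Phi^-_r$.

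We compute $(\psi_hM)_p$ as the cohomology of $\psi_hM$ on $\{p\}\times\PP^1$. Near $\infty$ we have $h=f\cdot(1+c/\zeta)$. By \eqref{link}, the stalk there has class $[F_r]$.

On the rest of $\PP^1$ we have $h=g^r(\zeta+c)$. Let $M'$ be the extension by zero of $M|_{g\neq0}$ from the graph of $\zeta=f/g^r$ to $U\times\PP^1$. Choose a Whitney stratification adapted to $M'$, to $\{g=0\}$ and to $\{p\}\times\PP^1$. Exclude the finitely many $c$ for which $(p,-c)$ is a stratum, or $-c$ is a singular point of $S_r|_{s=1}$. By Thom's isotopy lemma, the stratified space is then, near $(p,-c)$, the product of a slice with a $\zeta$-disk. In this product,
\[
M'\otimes h^*L_{-\alpha}=(M'\otimes g^*L_{-r\alpha})\otimes(\zeta+c)^*L_{-\alpha}
\]
is an external tensor product. Take its full direct image from $\{h\neq0\}$ and restrict to $\{p\}\times\CC$. The result is therefore, at $\zeta=-c$, the full direct image from the punctured disk.

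If $r\notin\Lambda$, this last property holds for every $c\neq0$. Indeed, it is stable under cones and proper direct images, so we may check it along $\mu^{-1}(p)\times\CC^*$ in the local models of Lemma \ref{finite}. There either everything vanishes, or a one-parameter subgroup fixes $g$, rescales $f$ and preserves $\mu^{-1}(p)$. This subgroup supplies the product structure.

By \eqref{link} and Lemma \ref{compare}(ii) for $(h,g)$, we conclude that
\[
[(\psi_hM)_p]=[F_r]+[R(S^h_r)].
\]
Finally, $S^h_r$ is locally constant near $t=0$, and so are the weight-graded pieces of its perverse cohomology. Thus $\Phi^+(S^h_r)=0$, and \eqref{w1} gives \eqref{short}.
\end{proof}

\begin{rem}
The excluded values of $c$ are covered as follows. Write $\Theta_r(f)$ for the right side of \eqref{all}. For any $c$, the functions $f$ and $h=f+cg^r$ generate the same pencil with $g^r$. Comparing each with a general member gives $\Sp(h)-\Sp(f)=\Theta_r(f)-\Theta_r(h)$.
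\end{rem}

\section{One-dimensional singular loci}\label{S4}

Now let $U\subset\CC^{n+1}$ and $M=\QQ_U[n+1]$, and let $g$ be a coordinate such that $f|_{g=0}$ has an isolated singularity. The critical locus of $\pi=(g,f)$ is then a curve, finite over the $s$-axis. The singular locus of $f$ has dimension at most one. In this case the terms of Theorem \ref{main} are quite concrete.

\begin{thm}\label{icis}
\textup{(i)} Each $V^\pm_\rho$ is a single MHS. With its monodromies, its underlying space is
\[
H^n\bigl(\{g=s,\ |f|\leq C|s|^\rho\},\ \{g=s,\ f=C|s|^\rho\}\bigr),
\]
where $C$ is large for $V^-_\rho$ and small for $V^+_\rho$, and $s$ is then taken small.

\textup{(ii)} We have $[V^\pm_\rho]=V_{\rho\pm}$ and $E_\rho=0$ for all $\rho$. Unless $\rho$ is a polar ratio, $V_{\rho-}=V_{\rho+}$ and $\Phi^\pm_\rho=V_{\rho+}\circledast\rho$.

\textup{(iii)} Let $W'$ be the monodromy filtration of $\rho N_T+N_\tau$ on $V^\pm_\rho$, centered at $n$. Then $\Phi^\pm_\rho$ is given by the formulas of Definition \ref{Phi} applied to $\gr^{W'}V^\pm_\rho$, where $\bar P$ assigns $Y^k$ to $\gr^{W'}_k$. The defect $D_\rho$ is a direct summand of $(\gr^{W'}V^+_\rho)^{\un}$, and its spectral pairs also occur in $(V^-_\rho)^{\un}$.

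\textup{(iv)} Formula \eqref{all} holds for every $c\neq0$ such that no branch of the discriminant has the form $t=-cs^r+\cdots$.
\end{thm}

\begin{proof}
As in \cite{Sa91} and the proof of \cite[Thm.~2.1]{KL}, extend $\pi$ to a projective map $\bar\pi\colon\bar{\mathcal X}\to\Delta^2$, with $\bar{\mathcal X}$ smooth and $p$ the only critical point in its fiber. Put $\cm={}^p\mathcal{H}^0R\bar\pi_*\QQ[n+1]$. It is pure of weight $n+1$ and smooth off the discriminant. Since the critical locus is finite over $\Delta^2$, the other perverse direct images have no vanishing cycles for any submersion, and so are smooth. The rest of the central fiber contributes a constant complex to each specialization. Constant modules are killed by the exact functors $V^\pm$. Hence $V^\pm_\rho$, $\Phi^\pm_\rho$ and $\Sp(f+cg^r)$ are unchanged if we replace $(U,M,g,f)$ by $(\Delta^2,\cm,s,t)$, which we now do.

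Then $S_\rho$ is the nearby cycle module of a pure Hodge module. It is perverse, and its weight filtration is the monodromy filtration for the monodromy in $v$, centered at $n+1$. By Lemma \ref{compare}(i), the logarithm of this monodromy acts on $V^\pm_\rho$ as $aN_\tau+bN_T$. Exact functors preserve monodromy filtrations, so
\[
V^\pm(\gr^W_wS_\rho)=\gr^{W'}_{w-1}V^\pm_\rho.
\]
Together with Lemma \ref{inert} this gives (iii). The cohomology of $S_\rho|_{s=1}$ on $|t|\leq C$ is that of $\cm$ on the disk $|t|\leq C|s|^\rho$ over a small $s$, which gives (i). Part (iv) holds because the product structure used in the proof of Theorem \ref{main} exists at every point of $O_r$ off the strict transform of the discriminant.

For (ii), choose $\rho'>\rho$ close to $\rho$ so that $J=(\rho,\rho')$ is a regular cone. Near its fixed point, $C_\chi$ is the direct image of a local system on the complement of a normal crossing. Its stalk there is therefore the cohomology of $C_\chi|_{O_\rho}$ on a punctured disk about $\zeta=0$. By Lemma \ref{compare}(iii), $Z_\chi(J)=(1-\LL)^2[\Psi^+_\rho]_\chi$. Comparing with \eqref{Z} gives $[\Psi^+_\rho]=[\Psi^+_{\rho'}]$. Since also $[G^+_\rho]=[G^+_{\rho'}]$, we get $[V^+_\rho]=V_{\rho+}$.

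Likewise $[\Psi^-_\rho]=[\Psi^+_{\rho'}]$ for $\rho'<\rho$ close to $\rho$. Let $\Psi^-_{\rho,1}$ be the $T$-unipotent part of $\Psi^-_\rho$. Applying \eqref{FG} to $(\rho',\rho]$ yields
\[
[G^+_{\rho'}]=[G^+_\rho]+[R\Gamma_c(S_\rho|_{s=1,\,t\neq0})]+(1-\LL)[\Psi^-_{\rho,1}]=[G^-_\rho].
\]
Thus $[V^-_\rho]=V_{\rho-}$. Finally, if $\rho$ is not a polar ratio, then $S_\rho$ is locally constant on $\TT$ and Lemma \ref{inert} applies.
\end{proof}

\begin{rem}
Put $\delta_\rho=V_{\rho-}-V_{\rho+}$. Forgetting weights ($Y=1$), formula \eqref{all} becomes
\[
\Sp(f+cg^r)-\Sp(f)=\br rP_r(V_\infty)+\sum_{\rho>r}\bigl(\br rP_r(\delta_\rho)-\br\rho P_\rho(\delta_\rho)\bigr).
\]
The first term is Saito's. The rank of $\delta_\rho$ is the total Milnor number of the critical points of $f|_{g=s}$ whose critical values have order $\rho$. At $X=1$ the sum is $\sum_{\rho>r}(r-\rho)\operatorname{rk}\delta_\rho$, so the uncorrected formula fails for every $r<\fr$.
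\end{rem}

This leaves the threshold itself, where only the weights are in question.

\begin{thm}\label{threshold}
Suppose $r=\fr$ is a positive integer, and let $c$ be as in Theorem \ref{icis}\textup{(iv)}. Then
\[
\Sp(f+cg^{\fr})-\Sp(f)=\Phi^+_{\fr}.
\]
This equals the right side $V_\infty\circledast\fr$ of \eqref{sss} if and only if $N_T$ acts by zero on each $\gr^{W'}_kV^+_{\fr}$ and $\dim D_{\fr}=\dim(V^+_{\fr})^{\un}$.
\end{thm}

\begin{proof}
The formula is \eqref{all}. Write $V=\gr^{W'}V^+_{\fr}$, whose class is $V_\infty$. Then
\begin{multline*}
V\circledast\fr-\Phi^+_{\fr}=Y\br{\fr}(P_{\fr}-\bar P_{\fr})(V)+(1-Y)P(V^{\un})\\
+XY^2P(I^+)-XY\bar P(I^+)-(1-Y)(1-XY)P(D_{\fr}).
\end{multline*}
Each $\gr^{W'}_{n+i}V^+_{\fr}$ consists of vanishing cycles of a pure module. So a Jordan block of $N_T$ of size $k+1$ in it has $Y$-exponents $n+i+j$, for $j=-k,-k+2,\dots,k$. If the two conditions hold, then $P_{\fr}=\bar P_{\fr}$ and $I^+=D_{\fr}=V^{\un}$, and the difference vanishes.

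For the converse, apply the linear functional $X^\alpha Y^m\mapsto(m-n-1)^2$. Each block contributes $\fr\sum_jj^2$ through the first term. A block in $V^{\un}$ contributes in addition
\[
(k+1)(1-2i)+(i+k+1)^2-i^2=(k+1)(k+2)\geq2(k+1)
\]
through the next three. The last term gives $-2\dim D_{\fr}$. So the total is at least
\[
\fr\sum_{\text{blocks}}\sum_jj^2+2(\dim V^{\un}-\dim D_{\fr}),
\]
which is positive unless both conditions hold.
\end{proof}

\section{Some examples}\label{S5}

\begin{example}[The $J_{\kappa,\infty}$ series]
Let $f=x^2+y^3+y^2z^\kappa$ and $g=z$, as in \cite[\S4]{KL}. The only polar ratio is $\fr=3\kappa$, and $c=1$ is allowed. Here $V^+_{\fr}=\QQ(-1)$, with $T=1$ and $\tau=(-1)^\kappa$. The class of $V^-_{\fr}$ is that of the vanishing cohomology of a cusp, on which $T$ has no eigenvalue $1$. So $D_{\fr}=0$, and \eqref{sss} holds at $r=3\kappa$ exactly when $\kappa$ is odd. For $\kappa$ even, one must subtract $(1-Y)(1-XY)XY^2$ from its right side.
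\end{example}

\begin{example}[Between two polar ratios]
Let $f=x^4+x^3z+x^2z^k$ on $\CC^2$, with $k\geq3$ and $g=z$. The polar ratios are $4$ and $3k-2$. On the first two chambers, $V_\rho$ is the reduced cohomology of $\{x^4=t\}$, resp.~$\{x^3s=t\}$. Thus $P_\rho(V_\rho)$ equals
\[
Y(X^{\frac14}+X^{\frac12}+X^{\frac34}),\quad\text{resp.}\quad Y(X^{\frac13+\frac2{3\rho}}+X^{\frac23+\frac1{3\rho}}).
\]
The second class has no $\tau$-unipotent part, so $D_4=0$. One finds $\Phi^-_4-\Phi^+_4-\Sp(f|_{g=0})=XY^2$. Hence, for $4<r\leq3k-2$ and general $c$,
\[
\Sp(f+cz^r)=XY^2+Y^2\br r\bigl(X^{\frac13+\frac2{3r}}+X^{\frac23+\frac1{3r}}\bigr).
\]
For $r=5$ this is the spectrum of $Z_{11}$.
\end{example}

\begin{example}[The defect is needed]
Let $f$ define a plane sextic with six cusps, and let $g$ be a general linear form. The only polar ratio is $6$. The classes $[V^-_6]$ and $[V^+_6]$ come from an ordinary sextuple point and from six cusps, with $\tau=1$ and $N_T=0$. So no term on the right of \eqref{polar}, other than the defect, depends on the position of the cusps.

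On the other hand, $H^1(\{f=1\})$ has rank $2$ and weight $1$ if the cusps lie on a conic, and vanishes otherwise (Zariski's example; see \cite{Es}). Since $H^2(\{f=1\})$ has weights $\geq2$, the two weighted spectra differ. Thus $D_\rho$ is not determined by the Hodge numbers and monodromies of $V^\pm_\rho$.
\end{example}

\begin{example}[The term $E_\rho$ is needed]
Let $f=xy$ and $g=x$ on $\CC^2$, so that $f|_{g=0}$ vanishes identically. Then $S_1=\QQ_{\{t=0\}}[2]$, so $[V^+_1]=-1$ and $\Phi^\pm_1=-1$. For $\rho>1$ the complex $S_\rho$ is constant, and $V_\rho=0$. Hence $E_1=XY^2-1$, and \eqref{all} gives $\Sp(f+cg)-\Sp(f)=-XY^2$. This agrees with the fact that $f+cg$ is smooth at the origin while $f$ is a node.
\end{example}

\end{document}
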